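\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[top=25mm, bottom=25mm, left=28mm, right=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}

\title{The limit of algebraic constructions for the generalized Tur\'an number of complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Janzer, Longbrake and Yepremyan conjectured that $\ex(n,K_{a,b},K_{s,t})=\Theta(n^s)$ whenever $s<a\leq b$ and $t$ is large, and proved this for $s\in\{2,3\}$. Their graphs, like the standard dense $K_{s,t}$-free graphs, are defined by a hypersurface in a product of two $s$-dimensional varieties over $\FF_q$.

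We prove that within this class, in large characteristic, the conjecture is false for every $s\geq 4$. If $a,b\geq s+2$, then every $K_{s,t}$-free subgraph of such a graph has $O(q^{s^2-1/2})$ copies of $K_{a,b}$, whatever the varieties and the equation are, provided that their complexity is bounded. The conjectured order is $q^{s^2}$. The proof uses the differential geometry of webs. For arbitrary graphs the conjecture remains open.
\end{abstract}

\section{Introduction}

The generalized Tur\'an number $\ex(n,F,H)$, whose systematic study began with Alon and Shikhelman \cite{AS}, is the largest number of copies of $F$ in an $H$-free graph with $n$ vertices. We consider the case $F=K_{a,b}$ and $H=K_{s,t}$, where $a\leq b$ and $2\leq s\leq t$. For $a\leq s$ and large $t$, the order of magnitude is known (see \cite{AS,MYZ} and the account in \cite{JLY}). What remains is the range $s<a\leq b<t$. Here $s$ vertices on one side of a copy of $K_{a,b}$ leave at most $t^{a+b-s}$ choices for the other vertices, so
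\begin{equation}\label{eq:trivial}
\ex(n,K_{a,b},K_{s,t})\leq t^{a+b-s}n^s.
\end{equation}

Answering a question of Spiro, Janzer, Longbrake and Yepremyan \cite{JLY}, Pohoata, Tidor and Yu \cite{PTY} and Taranchuk \cite{Tar} independently showed that the exponent in \eqref{eq:trivial} is attained for $s=2$. The first of these papers also settled $s=3$ for large $t$, and the required size of $t$ was then reduced in \cite{HHW,WYZ}. The general case was posed as a conjecture in \cite{JLY} and, in a sharper form, as a question in \cite{PTY}.

\begin{conjecture}[Janzer, Longbrake and Yepremyan]\label{conj:JLY}
If $s<a\leq b$ and $t$ is sufficiently large, then $\ex(n,K_{a,b},K_{s,t})=\Theta(n^s)$.
\end{conjecture}

The constructions in \cite{JLY,PTY} are point-hyperplane incidence graphs in dimension $2s-1$. Both papers observe that this particular design runs into a packing bound when $s\geq4$, and \cite{PTY} asks whether a different construction can succeed. The natural candidates are other algebraic graphs. In a single polynomial equation of arbitrary degree there is a great deal of freedom, and no ambient projective space in which to apply a packing bound. We show that this freedom does not help.

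Say that a constructible set over a field $k$ has \emph{complexity at most $D$} if it lies in an affine space of dimension at most $D$ and is described by a Boolean combination of at most $D$ polynomial equations over $k$, each of degree at most $D$. Dimensions are always taken over the algebraic closure. Let $X$, $Y$ and $\Sigma\subseteq X\times Y$ be constructible sets over $\FF_q$ of complexity at most $D$ such that
$$\dim X\leq s,\qquad \dim Y\leq s,\qquad \dim\Sigma\leq 2s-1.$$
We call the bipartite graph with parts $X(\FF_q)$ and $Y(\FF_q)$ and edge set $\Sigma(\FF_q)$ an \emph{$s$-dimensional hypersurface graph of complexity at most $D$}. It has $O_D(q^s)$ vertices. Brown's graph \cite{Brown}, the norm graphs \cite{KRS,ARS} and Bukh's random algebraic graphs \cite{Bukh15,Bukh24} are all subgraphs of graphs of this form, after passing to the bipartite double cover where necessary. So are the constructions in \cite{JLY,PTY,WYZ}.

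\begin{theorem}\label{thm:main}
For all $s\geq4$ and $D$ there is a constant $C$ with the following property. Let $\FF_q$ have characteristic greater than $C$, let $a,b\geq s+2$ and let $t\geq s$. Then every $K_{s,t}$-free subgraph of an $s$-dimensional hypersurface graph of complexity at most $D$ over $\FF_q$ contains at most
$$C\,t^{a+b-s}\,q^{s^2-1/2}$$
copies of $K_{a,b}$.
\end{theorem}

For $n=\Theta(q^s)$, this saves a factor $n^{1/(2s)}$ over \eqref{eq:trivial}. The subgraph is arbitrary, so no deletion of vertices or edges can repair a construction. Moreover, $C$ does not depend on $t$. Hence a subgraph with $\Omega(q^{s^2})$ copies of $K_{a,b}$ contains $K_{s,t}$ with $t$ as large as a power of $q$. Together with the constructions of \cite{JLY,PTY}, the theorem determines the values of $s$ for which hypersurface graphs reach the conjectured bound.

\begin{corollary}\label{cor:dichotomy}
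Let $s\geq2$ and $s+2\leq a\leq b$. The following holds if and only if $s\leq3$: there are $D$, $t$ and $c>0$ such that, for infinitely many primes $q$, some $s$-dimensional hypersurface graph of complexity at most $D$ over $\FF_q$ has a $K_{s,t}$-free subgraph with at least $cq^{s^2}$ copies of $K_{a,b}$.
\end{corollary}

We stress that Theorem \ref{thm:main} does not disprove Conjecture \ref{conj:JLY}, and it gives no new upper bound for arbitrary graphs. The cases it leaves open are listed in Section \ref{sec:conclusion}.

Obstructions to hypersurface constructions in the ordinary Tur\'an problem were studied by Blagojevi\'c, Bukh and Karasev \cite{BBK} and by Bukh and Jiang \cite{BJ}. Those results concern small $t$, whereas here $t$ is unrestricted. Our local tools come from web geometry. The link between webs and almost Grassmann structures, and the fact that an additional foliation restricts the torsion, are due to Akivis and Goldberg \cite{Akivis,Goldberg}. The foliation in Section \ref{sec:virtual} is the twistor foliation of such a structure (see \cite{AGsemi,BE}). We prove everything that we need from this theory.

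Section \ref{sec:overview} outlines the argument and Section \ref{sec:prelim} contains the standard facts and two linear algebra lemmas. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{Proof overview}\label{sec:overview}

Consider first the linear obstruction of \cite{JLY,PTY}, which is a form of the Hamming bound (see \cite{ST}). Suppose that one part of the graph consists of $q^s$ points of $\mathrm{PG}(2s-1,q)$ and the other consists of hyperplanes. There are about $q^{2s+1}$ ways to choose two vertices $x_1,x_2$ and a point $p$ on the line $x_1x_2$, but there are only about $q^{2s-1}$ points $p$. So many pairs of lines $x_1x_2$ and $x_1'x_2'$ meet. For such a pair, a hyperplane through $x_1,x_2,x_1'$ also contains $x_2'$, and four vertices impose only three conditions on a common neighbour. When $s\geq4$, this produces $K_{s,t}$.

The point $p$ in this argument is not a vertex, and a general hypersurface graph provides nothing to take its place. Our task is to build its ``neighbourhood'', a hypersurface in $Y$, from the copies of $K_{s+2,s+2}$ alone. This takes three steps.

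\begin{itemize}
\item If there are too many copies, then they fill a noticeable part of an irreducible variety $Z$ of dimension $s^2$. An ultraproduct allows us to study $Z$ in characteristic zero. Each of the $2s+4$ vertices defines a foliation of $Z$. A dimension count shows that the cotangent space of $Z$ is a space of $s\times s$ matrices, in which one side of the graph gives rows and the other side gives columns.

\item Since there are $s+2$ integrable rows and $s+2$ integrable columns, \emph{every} linear combination of rows turns out to be tangent to an integral submanifold. These submanifolds form a family of dimension $2s-1$ and play the role of the points $p$. Each one projects to a germ of a hypersurface in $Y$.

\item These germs are obtained by solving differential equations, so they have no immediate meaning over $\FF_q$. Their Taylor coefficients, however, are rational functions. We apply the Cauchy--Schwarz inequality to the values of these functions over $\FF_q$. This gives many pairs of copies with the same germ, and such pairs yield $s$ vertices with a curve of common neighbours.
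\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We use the elementary upper bound for the number of points of a variety.

\begin{lemma}[see Lemma 1 in \cite{LW}]\label{lem:count}
A constructible set $S$ over $\FF_q$ of complexity at most $D$ satisfies $|S(\FF_q)|=O_D(q^{\dim S})$.
\end{lemma}

We also use the standard transfer between large characteristic and characteristic zero (see, for example, Appendix A of \cite{BGT}). Fix a non-principal ultrafilter on $\mathbb N$, and say that a statement holds for \emph{almost all} $\nu$ if it holds on a member of the ultrafilter. If the characteristics of the fields $\FF_{q_\nu}$ tend to infinity, then their ultraproduct $\KK$ has characteristic zero. A sequence of constructible sets of bounded complexity over the $\FF_{q_\nu}$ defines a constructible set over $\KK$. Conversely, each constructible set or morphism over $\KK$ comes from such a sequence. By \L o\'s's theorem, inclusions between these sets or between their sets of rational points, and the dimensions of sets, images and fibres, are the same over $\KK$ and over $\FF_{q_\nu}$ for almost all $\nu$.

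The next lemma is the generic form of Stein factorization, combined with generic smoothness. We write $k(f)$ for the field generated over $k$ by the coordinates of a map $f$.

\begin{lemma}\label{lem:stein}
Let $W_0$ be a geometrically irreducible variety over a field $k$ of characteristic zero and let $f:W_0\to\Aff^N$ be a morphism. There are a dense open set $W\subseteq W_0$, a smooth variety $J$ and a factorization $f|_W=g\circ\pi$ over $k$ such that
\begin{enumerate}[(i)]
\item $k(J)$ is the algebraic closure of $k(f)$ in $k(W_0)$,
\item $\pi:W\to J$ is smooth and surjective, with geometrically irreducible fibres,
\item $g:J\to\Aff^N$ has injective differential at every point.
\end{enumerate}
In particular, $W\times_JW$ is geometrically irreducible of dimension $2\dim W-\dim J$.
\end{lemma}

Recall that in characteristic zero the transcendence degree of a set of rational functions equals the rank of their differentials. We write $\phi\equiv\psi$ modulo a space of $1$-forms if $\phi-\psi$ lies in the ideal that this space generates in the exterior algebra. The Frobenius theorem states that pointwise independent holomorphic $1$-forms $\theta_1,\dots,\theta_r$, with each $d\theta_i\equiv0$ modulo their span, define a foliation of codimension $r$.

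Finally, we need two facts from linear algebra. Below, $S^2U$ is the symmetric square of $U$, regarded as a space of quadratic polynomials.

\begin{lemma}\label{lem:symmetric}
Let $U$ be an $s$-dimensional vector space and let $e_1,\dots,e_{s+2}\in U$ be such that any $s$ of them are independent. Let $\tau:U\to S^2U$ be a linear map with $\tau(e_i)\in e_iU$ for all $i$. Then there is $f\in U$ such that $\tau(e)=fe$ for all $e\in U$.
\end{lemma}

\begin{proof}
Rescale the vectors so that $e_{s+1}=e_1+\dots+e_s$. Then $e_{s+2}=\sum_{i\leq s}\mu_ie_i$, where the $\mu_i$ are distinct and nonzero. By subtracting a map of the form $e\mapsto fe$, we may assume that $\tau(e_{s+1})=0$. For $i\leq s$, write $\tau(e_i)=\sum_{j\leq s}c_{ij}e_ie_j$. Summing over $i$ gives $c_{ii}=0$ and $c_{ij}=-c_{ji}$. Hence
$$\tau(e_{s+2})=\sum_{i<j}(\mu_i-\mu_j)c_{ij}e_ie_j.$$
This polynomial equals $e_{s+2}\sum_i g_ie_i$ for some scalars $g_i$. Comparing the coefficients of $e_i^2$ gives $g_i=0$ for all $i$. So all the $c_{ij}$ vanish.
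\end{proof}

\begin{lemma}\label{lem:columns}
Let $\theta_{ij}$ $(i\in I,\ j\in[s])$ be a basis of a vector space $\Theta$, and let $\phi_i\in\Lambda^r\Theta$ $(i\in I)$, where $r<s$. If $\sum_i\phi_i\wedge\theta_{ij}=0$ for every $j$, then $\phi_i=0$ for every $i$.
\end{lemma}

\begin{proof}
Fix $i$ and $j$, and take the wedge product of the $j$th equation with all $\theta_{hj}$, $h\neq i$. We get $\phi_i\wedge\bigwedge_{h\in I}\theta_{hj}=0$, so every monomial of $\phi_i$ has a factor with second index $j$. This holds for all $s$ values of $j$, while the monomials have degree less than $s$.
\end{proof}

\section{Hypersurface graphs with many copies of $K_{a,b}$}\label{sec:proof}

Fix $s\geq4$. A \emph{biclique variety} over a field $k$ is a geometrically irreducible variety $Z$ of dimension $s^2$, together with morphisms $x_1,\dots,x_{s+2},y_1,\dots,y_{s+2}$ from $Z$ to affine spaces, all defined over $k$, such that
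\begin{enumerate}[(Z1)]
\item each $x_i$ and each $y_j$ has image of dimension at most $s$,
\item any $s$ of the $x_i$, taken together, have image of dimension $s^2$, and so do any $s$ of the $y_j$,
\item each pair $(x_i,y_j)$ has image of dimension at most $2s-1$.
\end{enumerate}
We regard the $x_i$ and $y_j$ also as maps on $Z\times\Aff^1$. On a set of pairs $(w,w')$ of points of $Z\times\Aff^1$, we write $x_i$ and $x_i'$ for the maps $x_i(w)$ and $x_i(w')$, and similarly for $y_j$. The heart of the proof is the following lemma.

\begin{lemma}\label{lem:key}
Let $Z$ be a biclique variety over a field $k$ of characteristic zero. There are a dense open set $W\subseteq Z\times\Aff^1$ and a morphism $\pi:W\to J$ over $k$ such that $W_2=W\times_JW$ has the following properties.
\begin{enumerate}[(i)]
\item $W_2$ is geometrically irreducible of dimension $2\dim W-\dim J$.
\item $y_1=y_1'$ on $W_2$.
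\item There is a tuple $u$ of $s$ pairwise different maps on $W_2$, chosen from $x_1,\dots,x_s,x_1',x_2'$, such that $\dim\,(u,y_1)(W_2)>\dim u(W_2)$.
\end{enumerate}
\end{lemma}

We first deduce the main theorem from this lemma.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a $K_{s,t}$-free subgraph $G$ of a hypersurface graph, let $\cB$ be the set of tuples $(x_1,\dots,x_{s+2},y_1,\dots,y_{s+2})$ of distinct vertices $x_i\in X(\FF_q)$ and $y_j\in Y(\FF_q)$ such that every $x_iy_j$ is an edge of $G$. Each copy of $K_{a,b}$ contains such a tuple, and each tuple extends to at most $2t^{a+b-2s-4}$ copies. So it suffices to prove that $|\cB|=O_{s,D}(t^{s+4}q^{s^2-1/2})$ in large characteristic.

Suppose that this fails. Then for every $\nu\in\mathbb N$ there is an example of complexity at most $D$, in characteristic greater than $\nu$, with
\begin{equation}\label{eq:many}
|\cB|>\nu\,t^{s+4}q^{s^2-1/2}.
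\end{equation}
We suppress the dependence of $q,t,G$ and $\cB$ on $\nu$. We pass to the ultraproduct $\KK$ and use the same letter for a set over $\KK$ and for the corresponding sets over $\FF_q$. All estimates below hold for almost all $\nu$, with implied constants independent of $\nu$.

\medskip
\noindent\emph{Finding a biclique variety.} Any $s$ of the $x_i$, or any $s$ of the $y_j$, determine a member of $\cB$ in at most $t^{s+4}$ ways. Therefore, if $S\subseteq X^s$ or $S\subseteq Y^s$ is constructible over $\KK$ and $\dim S<s^2$, then by Lemma \ref{lem:count} only $O(t^{s+4}q^{s^2-1})$ members of $\cB$ have an $s$-tuple in $S$. By \eqref{eq:many}, this is a vanishing proportion of $\cB$.

In the rest of this paragraph, neighbours are taken in $\Sigma$ over $\overline\KK$. Let $X_0\subseteq X$ and $Y_0\subseteq Y$ be the sets of points whose neighbourhood has dimension $s$. Since $\dim\Sigma\leq2s-1$, both have dimension less than $s$. The set of tuples $(x_1,\dots,x_s,y)$ in which $y\in Y\setminus Y_0$ is adjacent to each $x_i$ has dimension at most $s+s(s-1)=s^2$. So the set $S_X\subseteq X^s$ of tuples with infinitely many common neighbours outside $Y_0$ has dimension less than $s^2$. The same is true of the analogous set $S_Y\subseteq Y^s$.

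Let $\mathcal Z\subseteq X^{s+2}\times Y^{s+2}$ consist of the tuples which have $(x_i,y_j)\in\Sigma$ for all $i,j$, have no entry in $X_0$ or $Y_0$, and have no $s$ entries forming a member of $S_X$ or $S_Y$. By the above, at least half of $\cB$ lies in $\mathcal Z$. The projection of $\mathcal Z$ to any $s$ of the $x_i$ has finite fibres: these entries leave finitely many choices for the $y_j$, which in turn leave finitely many choices for the other $x_i$. The same holds with the two sides exchanged. In particular, $\dim\mathcal Z\leq s^2$.

A $\KK$-point on a geometric component that is not defined over $\KK$ also lies on a conjugate component. Hence $\mathcal Z(\KK)$ is covered by a constructible set of dimension less than $s^2$ and finitely many geometrically irreducible varieties $Z\subseteq\mathcal Z$ of dimension $s^2$, all defined over $\KK$. One of these varieties $Z$ satisfies $|\cB\cap Z(\FF_q)|=\Omega(|\cB|)$. With the coordinate projections, it is a biclique variety.

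\medskip
\noindent\emph{Finding $K_{s,t}$.} Apply Lemma \ref{lem:key} to $Z$ and put $\varepsilon=\nu tq^{-1/2}$. Let $\cB'$ be the set of points $(z,\lambda)\in W(\FF_q)$ with $z\in\cB$. The complement of $W$ in $Z\times\Aff^1$ has $O(q^{s^2})$ points, so $|\cB'|=\Omega(\varepsilon q^{\dim W})$ by \eqref{eq:many}. By the Cauchy--Schwarz inequality, the number of pairs $(w,w')\in\cB'\times\cB'$ that lie in $W_2$ is at least
$$\frac{|\cB'|^2}{|J(\FF_q)|}=\Omega\big(\varepsilon^2q^{\dim W_2}\big).$$

Let $\rho=\dim\,(u,y_1)(W_2)$. As $W_2$ is irreducible, it has a dense open subset on which the entries of $u$ take pairwise distinct values and all fibres of $(u,y_1)$ have dimension at most $\dim W_2-\rho$. The complement of this subset has $O(q^{\dim W_2-1})$ points, which is negligible because $\varepsilon^2q\geq\nu^2$. By Lemma \ref{lem:count}, the remaining pairs give $\Omega(\varepsilon^2q^\rho)$ different values of $(u,y_1)$. Since $y_1=y_1'$, each of these values consists of $s$ distinct vertices and a common neighbour of them in $G$.

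On the other hand, $u$ takes only $O(q^{\rho-1})$ values, by part (iii) of Lemma \ref{lem:key}. So some $s$ vertices have $\Omega(\varepsilon^2q)=\Omega(\nu^2t^2)$ common neighbours in $G$. For large $\nu$ this is more than $t$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dichotomy}]
For $s\geq4$, apply Theorem \ref{thm:main}. For $s=2$ and $s=3$, the graphs of \cite{PTY} and \cite{JLY}, respectively, have the required number of copies. They are subgraphs of incidence graphs between $s$-dimensional varieties of bounded complexity in a projective $(2s-1)$-space and its dual. The incidence relation has dimension at most $2s-1$, because subspaces of dimension at least $s$ in these two spaces cannot annihilate each other.
\end{proof}

The remainder of the section proves Lemma \ref{lem:key}. The given data are defined over a finitely generated subfield of $k$, and the conclusion is preserved by field extension. So we may assume that $k\subseteq\mathbb C$. We may also replace $Z$ by a dense open subset whenever convenient.

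\subsection{The matrix of $1$-forms}

Let $\Omega$ be the space of rational $1$-forms on $Z$, a vector space of dimension $s^2$ over $k(Z)$. Let $A_i\subseteq\Omega$ be spanned by the differentials of the coordinates of $x_i$, and define $B_j$ from $y_j$ in the same way. By (Z1) and (Z2), all these spaces have dimension $s$, and $\Omega$ is the direct sum of any $s$ of the $A_i$ and also of any $s$ of the $B_j$. Let $U$ and $V$ denote the spaces of row vectors and column vectors of length $s$ over $k(Z)$.

\begin{lemma}\label{lem:matrix}
There is an $s\times s$ matrix $\omega=(\omega_{ij})$ whose entries form a basis of $\Omega$, and there are vectors $e_1,\dots,e_{s+2}\in U$ and $r_1,\dots,r_{s+2}\in V$, such that $A_i$ is spanned by the entries of $e_i\omega$ and $B_j$ is spanned by the entries of $\omega r_j$. Any $s$ of the $e_i$ are independent, as are any $s$ of the $r_j$, and in each list the first $s$ vectors are the standard basis.
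\end{lemma}

\begin{proof}
By (Z3), each $L_{ij}=A_i\cap B_j$ is nonzero. For fixed $i$, any $s$ of the $L_{ij}$ are independent subspaces of the $s$-dimensional space $A_i$. So every $L_{ij}$ is a line, and $A_i$ is the direct sum of any $s$ of the lines $L_{i1},\dots,L_{i,s+2}$. The corresponding statement holds for $B_j$. In particular, $\Omega=\bigoplus_{i,j\leq s}L_{ij}$.

Take a nonzero $\theta\in L_{s+1,s+1}$ and write $\theta=\sum_{i,j\leq s}\omega_{ij}$ with $\omega_{ij}\in L_{ij}$. Since $\theta\in B_{s+1}=\bigoplus_{i\leq s}L_{i,s+1}$, its $A_i$-component $\sum_j\omega_{ij}$ lies in $L_{i,s+1}$. This component is nonzero, because any $s$ of the lines $L_{1,s+1},\dots,L_{s+1,s+1}$ are independent. The same reasoning inside $A_i$ shows that every $\omega_{ij}$ is nonzero. So the $\omega_{ij}$ form a basis of $\Omega$, and the row sums of $\omega$ form a basis of $B_{s+1}$.

Now let $i\leq s+2$. The line $L_{i,s+1}\subseteq B_{s+1}$ is spanned by $\sum_{j\leq s}(e_i\omega)_j$ for some nonzero $e_i\in U$. This form lies in $A_i=\bigoplus_{j\leq s}L_{ij}$, so its $B_j$-component $(e_i\omega)_j$ lies in $L_{ij}$. Hence the entries of $e_i\omega$ span $A_i$. The vectors $r_j$ are obtained symmetrically. For $i,j\leq s$ we may take standard basis vectors, and the independence statements follow from those for the $A_i$ and the $B_j$.
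\end{proof}

The next lemma is where we need $s+2$ vertices on each side.

\begin{lemma}\label{lem:torsion}
There are $s\times s$ matrices $\alpha$ and $\beta$ of rational $1$-forms such that
\begin{equation}\label{eq:structure}
d\omega=\alpha\wedge\omega+\omega\wedge\beta.
\end{equation}
Moreover, $\alpha_{ih}\in A_i$ for all distinct $i,h\in[s]$.
\end{lemma}

\begin{proof}
Identify $U\otimes V$ with $\Omega$ by $e\otimes r\mapsto e\omega r$. We use the standard isomorphism
$$\Lambda^2\Omega\cong(S^2U\otimes\Lambda^2V)\oplus(\Lambda^2U\otimes S^2V),$$
which sends $(e\otimes r)\wedge(f\otimes g)$ to $\big(ef\otimes(r\wedge g),\ (e\wedge f)\otimes rg\big)$. The $k(Z)$-linear map $T:U\otimes V\to\Lambda^2\Omega$ given by $T(e\otimes r)=e\,(d\omega)\,r$ then has two components,
$$T'\in\Hom(U,S^2U)\otimes\Hom(V,\Lambda^2V),\qquad T''\in\Hom(U,\Lambda^2U)\otimes\Hom(V,S^2V).$$
Let $\mathcal S_U\subseteq\Hom(U,S^2U)$ consist of the maps $e\mapsto fe$, and let $\mathcal A_U\subseteq\Hom(U,\Lambda^2U)$ consist of the maps $e\mapsto f\wedge e$, where $f\in U$. Define $\mathcal S_V$ and $\mathcal A_V$ in the same way.

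The maps $e\otimes r\mapsto e\alpha\wedge\omega r$, as $\alpha$ varies, are spanned by the maps
$$e\otimes r\mapsto\ell(e)\,(f\otimes g)\wedge(f'\otimes r)\qquad(\ell\in U^*,\ f,f'\in U,\ g\in V).$$
Since $U\otimes U=S^2U\oplus\Lambda^2U$, they form the space
$$\big(\Hom(U,S^2U)\otimes\mathcal A_V\big)\oplus\big(\Hom(U,\Lambda^2U)\otimes\mathcal S_V\big).$$
Similarly, the maps $e\otimes r\mapsto e\omega\wedge\beta r$ form the space
$$\big(\mathcal S_U\otimes\Hom(V,\Lambda^2V)\big)\oplus\big(\mathcal A_U\otimes\Hom(V,S^2V)\big).$$
Thus \eqref{eq:structure} follows once we show that
\begin{equation}\label{eq:Tprime}
T'\in\Hom(U,S^2U)\otimes\mathcal A_V+\mathcal S_U\otimes\Hom(V,\Lambda^2V),
\end{equation}
together with the statement for $T''$ obtained by exchanging $U$ and $V$. The two statements are symmetric, so we prove only \eqref{eq:Tprime}.

Since $A_i$ is spanned by exact forms, $d(e_i\omega)\equiv0$ modulo $A_i=e_i\otimes V$. This means that
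$$T(e_i\otimes r)\equiv-de_i\wedge\omega r\pmod{A_i}\qquad\text{for all }r\in V.$$
The first component of the map $r\mapsto de_i\wedge\omega r$ belongs to $S^2U\otimes\mathcal A_V$, and the first component of an element of $A_i\wedge\Omega$ belongs to $e_iU\otimes\Lambda^2V$. Therefore
$$T'(e_i)\in S^2U\otimes\mathcal A_V+e_iU\otimes\Hom(V,\Lambda^2V)\qquad\text{for all }i\leq s+2.$$
Let $\chi$ be any linear functional on $\Hom(V,\Lambda^2V)$ that vanishes on $\mathcal A_V$. Then $\tau=(\mathrm{id}\otimes\chi)T'$ satisfies $\tau(e_i)\in e_iU$ for all $i\leq s+2$, so $\tau\in\mathcal S_U$ by Lemma \ref{lem:symmetric}. As $\chi$ was arbitrary, \eqref{eq:Tprime} holds.

Finally, let $i\leq s$. Reducing the $i$th row of \eqref{eq:structure} modulo $A_i$ gives $\sum_{h\neq i}\alpha_{ih}\wedge\omega_{hj}\equiv0$ for every $j$. By Lemma \ref{lem:columns}, applied in $\Omega/A_i$, we have $\alpha_{ih}\in A_i$ for $h\neq i$.
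\end{proof}

\subsection{Adding linear combinations of vertices}\label{sec:virtual}

From now on, write $y=y_1$, and let all germs and paths be holomorphic. By generic smoothness, we can shrink $Z$ so that the following statements hold.
\begin{itemize}
\item $Z$ is smooth, the forms in $\omega,\alpha,\beta$ are regular, and the $\omega_{ij}$ form a basis of every cotangent space.
\item At every point, the $i$th row of $\omega$ spans the same space as the differentials of the coordinates of $x_i$, for each $i\leq s$. The first column does the same for $y$.
\item $Y_1=y(Z)$ is a smooth variety of dimension $s$, and $s$ of the ambient coordinates, say $v_1,\dots,v_s$, are local coordinates at each of its points.
\item Let $\Sigma_i$ be the Zariski closure of $(x_i,y)(Z)$. For all $z\in Z(\mathbb C)$ and $i\leq s$, the set $\{y^*\in Y_1:(x_i(z),y^*)\in\Sigma_i\}$ is smooth of dimension $s-1$ at $y(z)$.
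\end{itemize}
Let $N_i(z)$ be the germ at $y(z)$ of the set in the last item. It depends only on $x_i(z)$ and $y(z)$. The map $y$ has rank $s-1$ on the fibre of $x_i$ through $z$ and sends this fibre into $N_i(z)$. So $N_i(z)$ has conormal vector $\omega_{i1}(z)$, where we identify $B_1$ at $z$ with the cotangent space of $Y_1$ at $y(z)$. In particular, $N_1(z),\dots,N_s(z)$ meet transversally. For $I\subseteq[s]$, the map $y$ has rank $s-|I|$ on the fibre of $(x_i)_{i\in I}$. Hence
\begin{equation}\label{eq:submersion}
y\text{ maps the fibre of }(x_i)_{i\in I}\text{ through }z\text{ submersively onto }\bigcap_{i\in I}N_i(z).
\end{equation}

Let $\widehat Z=Z\times\Aff^{s-1}$, with additional coordinates $\lambda_2,\dots,\lambda_s$, and put $e=(1,\lambda_2,\dots,\lambda_s)$. On $\widehat Z$, define row vectors of $1$-forms by
$$\eta=e\omega,\qquad\xi=de+e\alpha,\qquad\zeta=\xi-\xi_1e.$$
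Thus $\zeta_1=0$, and $\zeta_i=d\lambda_i+(e\alpha)_i-\lambda_i(e\alpha)_1$ for $i\geq2$. Let $\cI$ be the span of the $2s-1$ forms $\eta_1,\dots,\eta_s,\zeta_2,\dots,\zeta_s$. Together with the $\omega_{ij}$ for $i\geq2$, these forms give a basis of every cotangent space of $\widehat Z$.

\begin{lemma}\label{lem:foliation}
The forms in $\cI$ define a foliation of $\widehat Z(\mathbb C)$.
\end{lemma}

\begin{proof}
By \eqref{eq:structure},
$$d\eta=\xi\wedge\omega+\eta\wedge\beta=\xi_1\wedge\eta+\zeta\wedge\omega+\eta\wedge\beta.$$
So $d\eta\equiv0$ modulo $\cI$. Applying $d$ to this identity and reducing modulo $\cI$, we get $d\zeta\wedge\omega\equiv0$. In other words, $\sum_{i\geq2}d\zeta_i\wedge\omega_{ij}\equiv0$ for every $j$. Since $2<s$, Lemma \ref{lem:columns} gives $d\zeta_i\equiv0$ for all $i$, and the Frobenius theorem applies.
\end{proof}

On a leaf of this foliation, $\eta_1=\omega_{11}+\sum_{i\geq2}\lambda_i\omega_{i1}$ vanishes while $\omega_{21},\dots,\omega_{s1}$ remain independent. So $y$ has constant rank $s-1$ on every leaf. For $w\in\widehat Z(\mathbb C)$, let $N(w)$ be the image under $y$ of the germ of the leaf at $w$. It is a smooth hypersurface germ in $Y_1$ with conormal vector $\eta_1(w)$. If $\widetilde w$ is a nearby point of the same local leaf, then $N(\widetilde w)$ is the germ of the same hypersurface at $y(\widetilde w)$.

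Identify $Z\times\Aff^1$ with the subvariety $\lambda_3=\dots=\lambda_s=0$ of $\widehat Z$, and write $\lambda=\lambda_2$. The next lemma says that, on this subvariety, $N(w)$ behaves like the neighbourhood of a point on the line through $x_1$ and $x_2$.

\begin{lemma}\label{lem:line}
Let $w=(z,\lambda)$ be a complex point of $Z\times\Aff^1$.
\begin{enumerate}[(i)]
\item Every germ of a path in $Z$ which starts at $z$, and along which $x_1$ and $x_2$ are constant, lifts to a germ of a path in $Z\times\Aff^1$ which starts at $w$ and stays in the leaf through $w$.
\item If $\lambda\neq0$, then $N(w)\cap N_i(z)=N_1(z)\cap N_2(z)$ for $i\in\{1,2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two rows of $\omega$ vanish along the path. By Lemma \ref{lem:torsion}, so do $\alpha_{1i}$ and $\alpha_{2i}$ for $i\geq3$. Keep $\lambda_3=\dots=\lambda_s=0$. Then $\eta=0$ and $\zeta_i=\alpha_{1i}+\lambda\alpha_{2i}=0$ for $i\geq3$, however $\lambda$ varies. The remaining equation $\zeta_2=0$ is an ordinary differential equation for $\lambda$, and its solution gives the lift. This proves (i).

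By (i) and \eqref{eq:submersion}, we have $N_1(z)\cap N_2(z)\subseteq N(w)$. If $\lambda\neq0$, then the conormal vector $\omega_{11}+\lambda\omega_{21}$ of $N(w)$ is independent of $\omega_{i1}$ for $i\in\{1,2\}$. So $N(w)\cap N_i(z)$ is a smooth germ of dimension $s-2$ which contains the smooth germ $N_1(z)\cap N_2(z)$ of the same dimension. Hence they are equal.
\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}

We first describe $N(w)$ by algebraic functions. Write $\eta_1=\sum_lc_l\,dv_l$, and label the $v_l$ so that $c_s$ does not vanish identically on $Z\times\Aff^1$. Let $\widehat Z^\circ$ be the open set where $c_s\neq0$. On this set, the forms
$$\eta_1,\dots,\eta_s,\qquad\zeta_2,\dots,\zeta_s,\qquad dv_1,\dots,dv_{s-1},\qquad\omega_{ij}\ \ (i,j\geq2)$$
form a basis of every cotangent space. Let $\partial_1,\dots,\partial_{s-1}$ be the members of the dual basis corresponding to $dv_1,\dots,dv_{s-1}$. They are regular vector fields, defined over $k$ and tangent to the leaves.

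For $w\in\widehat Z^\circ(\mathbb C)$, the germ $N(w)$ is a graph $v_s=h_w(v_1,\dots,v_{s-1})$, and this equation holds on the leaf near $w$. By the chain rule, on this local leaf we have
\begin{equation}\label{eq:taylor}
\partial_{l_1}\cdots\partial_{l_r}v_s=\frac{\partial^rh_w}{\partial v_{l_1}\cdots\partial v_{l_r}}(v_1,\dots,v_{s-1}).
\end{equation}
The left-hand side is a regular function on $\widehat Z^\circ$, defined over $k$. Let $W_0$ be the dense open subset of $Z\times\Aff^1$ where $c_s\neq0$ and $\lambda\neq0$. Let $\mathcal F$ be the set of restrictions to $W_0$ of the coordinates of $y$ and of all functions $\partial_{l_1}\cdots\partial_{l_r}v_s$. By \eqref{eq:taylor}, two complex points $w,w'$ of $W_0$ agree on all functions in $\mathcal F$ if and only if $y(w)=y(w')$ and $N(w)=N(w')$.

Equation \eqref{eq:taylor} also shows that, at every point of $\widehat Z^\circ$, the differentials of these functions lie in $\cI+B_1$. Since $\eta_1\in\cI\cap B_1$, this space has dimension at most $(2s-1)+s-1$. Therefore
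\begin{equation}\label{eq:trdeg}
\operatorname{trdeg}_kk(\mathcal F)\leq3s-2.
\end{equation}

Being a subfield of $k(W_0)$, the field $k(\mathcal F)$ is generated by a finite tuple $f$ of members of $\mathcal F$. Apply Lemma \ref{lem:stein} to $f$ to obtain $\pi:W\to J$ and $g$, and let $W_2=W\times_JW$. Part (i) of Lemma \ref{lem:key} holds. Every member of $\mathcal F$ is regular on $W$ and lies in $k(J)$, so its two pullbacks to the irreducible variety $W_2$ coincide. Hence
\begin{equation}\label{eq:same}
y(w)=y(w')\quad\text{and}\quad N(w)=N(w')\qquad\text{for all }(w,w')\in W_2(\mathbb C).
\end{equation}
This gives part (ii). Conversely, since $g$ is locally injective, a germ of a path in $W\times W$ which starts in $W_2$ and satisfies the two equations in \eqref{eq:same} stays in $W_2$. It remains to prove part (iii).

\begin{claim}\label{claim:different}
On $W_2$, at least one of the identities $x_1'=x_1$ and $x_2'=x_2$ fails.
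\end{claim}

\begin{proof}
Otherwise $x_1$ and $x_2$ are constant on the fibres of $\pi$, so their coordinates are algebraic over $k(\mathcal F)$. The field $k(x_1,x_2,y)\subseteq k(Z)$ has transcendence degree $\dim(A_1+A_2+B_1)=3s-2$. The set $\mathcal F$ also contains the slopes $\partial_lv_s=-c_l/c_s$, which determine the direction of $\omega_{11}+\lambda\omega_{21}$. This direction varies with $\lambda$, so one of the slopes is transcendental over $k(Z)$. Thus $\operatorname{trdeg}_kk(\mathcal F)\geq3s-1$, contradicting \eqref{eq:trdeg}.
\end{proof}

The variety $W_2$ contains the diagonal, on which $x_1,\dots,x_s$ are pairwise different maps. So the only possible coincidences among $x_1,\dots,x_s,x_1',x_2'$ on $W_2$ are $x_1'=x_1$ and $x_2'=x_2$. By Claim \ref{claim:different}, at most one of them occurs. Put $m=s-2$ if neither occurs, and $m=s-1$ otherwise. Let $u$ list the different maps among $x_1,\dots,x_m,x_1',x_2'$. There are exactly $s$ of them. Note that $m\geq2$, since $s\geq4$.

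\begin{claim}\label{claim:curve}
Every complex point of $W_2$ is the starting point of a path in $W_2$ along which $u$ is constant and $y$ is not.
\end{claim}

\begin{proof}
Let the point be $(w,w')$, lying over $(z,z')$. Write $N=N(w)=N(w')$, $N_i=N_i(z)$ and $N_i'=N_i(z')$. All of these are germs at the same point of $Y_1$.

If $m=s-2$, let $\Gamma=N_1\cap\dots\cap N_{s-2}\cap N_1'$ and let $i=1$. If $m=s-1$, let $\Gamma=N_1\cap\dots\cap N_{s-1}$ and let $i\in\{1,2\}$ be the index with $x_i'=x_i$, so that $N_i'=N_i$. In both cases $\Gamma\subseteq N_i'$. Also, $\Gamma$ is an intersection of $s-1$ hypersurface germs in an $s$-dimensional manifold, so it contains a non-constant path $\gamma$ starting at $y(w)$.

By Lemma \ref{lem:line}(ii) applied to $w$, we have $\Gamma\subseteq N_1\cap N_2\subseteq N$. Applying the same lemma to $w'$, we obtain
$$\Gamma\subseteq N\cap N_i'=N_1'\cap N_2'.$$
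By \eqref{eq:submersion}, we can therefore lift $\gamma$ both to a path from $z$ along which $x_1,\dots,x_m$ are constant and to a path from $z'$ along which $x_1$ and $x_2$ are constant. By Lemma \ref{lem:line}(i), these lift further to paths $w(\sigma)$ and $w'(\sigma)$ in $W$ which stay in the leaves through $w$ and $w'$.

For small $\sigma$, we have $y(w(\sigma))=y(w'(\sigma))=\gamma(\sigma)$, and both $N(w(\sigma))$ and $N(w'(\sigma))$ equal the germ of $N$ at $\gamma(\sigma)$. By the remark following \eqref{eq:same}, the path $(w(\sigma),w'(\sigma))$ lies in $W_2$. Along it, $u$ is constant and $y=\gamma$ is not.
\end{proof}

If $(u,y)(W_2)$ and $u(W_2)$ had the same dimension, then $y$ would take only finitely many values on a general fibre of $u$. This contradicts Claim \ref{claim:curve}. So part (iii) holds, and the proof of Lemma \ref{lem:key} is complete. \qed

\section{Concluding remarks}\label{sec:conclusion}

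Theorem \ref{thm:main} leaves open three kinds of algebraic construction, corresponding to three places in the proof.
\begin{itemize}
\item \emph{The case $\min(a,b)=s+1$.} Lemma \ref{lem:symmetric} is false with only $s+1$ vectors.
\item \emph{Small characteristic.} The transfer to characteristic zero requires the characteristic to be large in terms of the complexity.
\item \emph{Higher codimension.} One could define the edges by $r\geq2$ equations on varieties of dimension $rs$. The spaces $A_i\cap B_j$ then have dimension $r$, and our proof of Lemma \ref{lem:torsion} does not apply.
\end{itemize}
Thus a proof of Conjecture \ref{conj:JLY} for some $s\geq4$ and all $a,b$ would have to use small characteristic, higher codimension, or graphs that are not algebraic of bounded complexity. We expect instead that the conjecture fails.

\begin{conjecture}
For every $s\geq4$, all $a,b\geq s+2$ and every $t$, we have
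$$\ex(n,K_{a,b},K_{s,t})=o(n^s).$$
\end{conjecture}

To prove this along the present lines, one would need a combinatorial substitute for the hypersurfaces $N(w)$.

\end{document}
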